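\documentclass[12pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\def\Proof{\noindent{\sl Proof.}\qquad}
\def\QED{\hfill\hbox{\vrule width 4pt height 6pt depth 1.5pt}\par\bigskip}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Cat}{{\rm Cat}}
\newcommand{\Shi}{{\rm Shi}}
\newcommand{\calA}{{\cal A}}
\newcommand{\calB}{{\cal B}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}

\begin{document}

\title{Characteristic quasi-polynomials and freeness of Shi and Catalan
deformations of integral arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Shi and Catalan deformations defined by an integer matrix
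with weighted columns. Under a stability condition, we prove that each of
three properties holds for infinitely many of these deformations exactly
when the columns form a trigonometric $\vee$-system: the shift formula for
the characteristic quasi-polynomial, the freeness of the cone, and the
real-rootedness of the characteristic polynomial. This extends the
Edelman--Reiner conjecture, proved by Yoshinaga, beyond root systems.
For equal weights we prove its converse, with no stability condition.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\calA$ be a central arrangement in $\bbR^m$ given by integral linear
forms. Kamiya, Takemura and Terao \cite{ktt08} showed that the number
$|M(\calA_q)|$ of points of $\bbZ_q^m$ at which none of the forms vanishes
is a quasi-polynomial in $q$. They treated non-central arrangements in
\cite{ktt11}. The best behaved examples come from an irreducible
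crystallographic root system with Coxeter number $h$. Replace each
hyperplane $\alpha=0$ by its translates $\alpha=b$, where $b$ runs over the
integers with $-k\le b\le k$, or with $-k<b\le k$. The resulting Catalan
and Shi arrangements satisfy
\begin{equation}
\label{eq:shift}
|M(\Cat^k_q)|=|M(\calA_{q-kh})|,\qquad |M(\Shi^k_q)|=(q-kh)^m
\qquad(q>kh)
\end{equation}
(Athanasiadis \cite{ath04}, Yoshinaga \cite{yos18}). Their cones are free,
as was conjectured by Edelman and Reiner \cite{er} and proved by Yoshinaga
\cite{yos04}.

These deformations make sense for any integral forms, and each form may be
given its own number of translates. This paper determines when the same
properties persist. The answer is a notion from the theory of the WDVV
equations, the trigonometric $\vee$-systems of Feigin \cite{fei}.
Suppose that no proper flat is as dense as the whole arrangement. If the
forms make up a trigonometric $\vee$-system, then \eqref{eq:shift} holds
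and both cones are free, for all multiples $k$ of a fixed integer. If they
do not, then for every large $k$ both characteristic polynomials have
non-real roots, so that neither cone is free (Theorem \ref{th:main}).
When all forms have the same number of translates, no density assumption is
needed. In that case the cones are free for infinitely many $k$ only for
root systems (Theorem \ref{th:converse}).

Earlier results of this kind start from a root system. Abe and Terao
\cite{at} allowed numbers of translates that are invariant under the Weyl
group, and Abe \cite{abe} showed that Shi arrangements are divisionally
free. Our proof of \eqref{eq:shift} develops the method of \cite{ath04},
in which the fundamental alcove is shrunk. Having no group at our disposal,
we shrink all alcoves and reassemble them by translations. The converse
uses Bang's lemma \cite{bang} and the radial isotropic position of Barthe
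\cite{bar} and Forster \cite{for}. Related quadratic inequalities for
central arrangements, with reflection arrangements as extremal cases, are
due to Panov \cite{pan} and de Borbon and Panov \cite{bp}. The inscribed
zonotopes in our equality case were studied by Manecke and Sanyal
\cite{ms}.

Our converse statements concern infinitely many $k$, not a single
deformation, and they do not decide Terao's conjecture. We also leave open
the case of unequal weights without the density assumption. General
background on arrangements can be found in \cite{ot}.

After fixing notation, we prove \eqref{eq:shift} and freeness for
$\vee$-systems in Section \ref{sec:shift}. In Section \ref{sec:second} we
bound the second coefficient of the characteristic polynomial and obtain
the main theorem. Section \ref{sec:root} deals with equal weights.

\subsection{Setup and notation}
\label{subsec:setup}

Let $C=(c_1,\ldots,c_n)$ be an $m\times n$ integer matrix of rank $m\ge2$,
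whose columns are nonzero and pairwise non-proportional. Points
$x\in\bbR^m$ are row vectors, and $\calA$ consists of the hyperplanes
$xc_j=0$. We choose the signs of the columns so that $\xi c_j>0$,
$1\le j\le n$, for some $\xi\in\bbR^m$. Fix weights
$a=(a_1,\ldots,a_n)\in\bbZ_{>0}^n$. For $k\in\bbZ_{>0}$, define
\begin{align*}
\Cat^k&:=\{\{xc_j=b\}: 1\le j\le n,\ b\in\bbZ,\ -ka_j\le b\le ka_j\},\\
\Shi^k&:=\{\{xc_j=b\}: 1\le j\le n,\ b\in\bbZ,\ -ka_j< b\le ka_j\}.
\end{align*}
Put
\[
h:=\frac{2}{m}\sum_{j=1}^n a_j .
\]
We call $(C,a)$ {\it stable} if $2\sum_{j\in J}a_j<h\rank C_J$ for every
submatrix $C_J=(c_j)_{j\in J}$ with $0<\rank C_J<m$.

The elements of $\Phi:=\{\pm c_1,\ldots,\pm c_n\}$ are called
{\it roots}. The $c_j$ are the positive ones, and $a_{\pm c_j}:=a_j$.
For roots $\alpha$ and $\gamma\ne\pm\alpha$, the {\it $\alpha$-string}
through $\gamma$ is $\Phi\cap(\gamma+\bbZ\alpha)$. Given a positive
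definite inner product $(\ ,\ )$ on column vectors, let $\beta^\vee$ be the
row vector with $\beta^\vee\alpha=2(\beta,\alpha)/(\beta,\beta)$ for all
$\alpha$. We say that $(C,a)$ is a {\it $\vee$-system} if, for some inner
product,
\begin{equation}
\label{eq:vee}
\sum_{\beta\in\Gamma}a_\beta\,\beta^\vee\alpha=0
\quad\text{for every $\alpha\in\Phi$ and every $\alpha$-string $\Gamma$}.
\end{equation}
In the stable case, this is Feigin's trigonometric $\vee$-condition for the
multiplicities $a_j/(c_j,c_j)$; see Lemma \ref{lm:T}. We will often use the
matrix
\[
T:=\sum_{j=1}^n a_jc_jc_j^\vee,\qquad \tr T=mh .
\]

A crystallographic root system with $a=(1,\ldots,1)$ satisfies
\eqref{eq:vee}, because the reflection in $\alpha$ reverses each
$\alpha$-string. So do the vectors $e_i\pm e_j$ and $2e_i$ with weights
$t_i+t_j$ and $2t_i+s$, where $(e_i,e_j)=\delta_{ij}/t_i$ and $t_i>0$.
Many further examples, including ones that are not supported on a root
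system, are given in \cite{af}. Our running example is
\begin{equation}
\label{eq:example}
C=\begin{pmatrix}1&0&1&1\\0&1&1&-1\end{pmatrix}.
\end{equation}
Here \eqref{eq:vee} forces $(c_3,c_4)=0$, so we may take
$(c_1,c_1)=(c_2,c_2)=1$. The remaining equations are $a_1=a_2$ and
$2a_1(c_1,c_2)=a_4-a_3$. Thus we have a $\vee$-system if and only if
$a_1=a_2$ and $|a_3-a_4|<2a_1$.

For an integral affine arrangement $\calB$, we write $M(\calB_q)$ for the
complement of its reduction in $\bbZ_q^m$, $\chi(\calB,t)$ for its
characteristic polynomial, $\calB^X$ for its restriction to a flat $X$,
and $c\calB$ for its cone. Recall that $\chi(c\calB,t)=(t-1)\chi(\calB,t)$.
We use the following known results.

\begin{itemize}
\item[(A)] $|M(\calB_q)|=\chi(\calB,q)$ for all large primes $q$
\cite{ath96}.
\item[(B)] For a central integral arrangement, $|M(\calA_q)|$ is a monic
quasi-polynomial in $q\in\bbZ_{>0}$ of degree $m$. It equals
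$\chi(\calA,q)$ when $q$ is coprime to a period \cite{ktt08}.
\item[(C)] If $c\calB$ is free with exponents $(1,d_1,\ldots,d_m)$, then
$\chi(\calB,t)=\prod_i(t-d_i)$ (Terao; see \cite[Theorem 4.137]{ot}).
\item[(D)] If $\calA$ is central, $H\in\calA$, $\calA^H$ is free and
$\chi(\calA^H,t)$ divides $\chi(\calA,t)$, then $\calA$ is free. An
essential inductively free arrangement has a {\it divisional flag}, that
is, flats $X_0\supset X_1\supset\cdots\supset X_{m-1}$ with
$\dim X_i=m-i$ such that $\chi(\calA^{X_{i+1}},t)$ divides
$\chi(\calA^{X_i},t)$ \cite{abe}.
\end{itemize}

\section{Shift of the characteristic quasi-polynomial}
\label{sec:shift}

Throughout this section, $(C,a)$ is a stable $\vee$-system, and the inner
product satisfies \eqref{eq:vee}.

\subsection{Via translations of alcoves}

For each root $\alpha$, choose a row vector $\eta$ that vanishes on
$\pm\alpha$ and on no other root. Put
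$\Phi_\alpha:=\{\beta\in\Phi:\eta\beta>0\}$. This set is a union of
$\alpha$-strings, and it contains exactly one of $\pm c_j$ whenever
$c_j\neq\pm\alpha$.

\begin{lm}
\label{lm:T}
We have $T=hI_m$.
\end{lm}

\Proof
Modulo $\bbR\alpha$, the vector $T\alpha$ equals
$\sum_{\beta\in\Phi_\alpha}a_\beta(\beta^\vee\alpha)\beta$, and each string
contributes zero by \eqref{eq:vee}. So every column is an eigenvector of
$T$. If several eigenvalues occurred, the columns would be partitioned into
sets whose ranks are less than $m$ and add up to $m$. This contradicts
stability. Hence $T$ is scalar, and its trace is $mh$.
\QED

An {\it alcove} is a connected component of
$\{x\in\bbR^m: x\alpha\notin\bbZ\text{ for all }\alpha\in\Phi\}$.
For an alcove $P$ and $x\in P$, put
$n_\alpha=n_\alpha(P):=\lfloor x\alpha\rfloor$. Then $P$ is the bounded
region given by $x\alpha>n_\alpha$, $\alpha\in\Phi$. We call $\alpha$ a
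{\it wall root} of $P$ if $x\alpha=n_\alpha$ defines a facet of the closure
$\bar P$. Wall roots of chambers of central arrangements are defined in the
same way, with $0$ in place of $n_\alpha$. Set
\[
z_P:=\sum_{j=1}^n a_j\Bigl(n_{c_j}(P)+\frac12\Bigr)c_j^\vee .
\]
Each term is unchanged if $c_j$ is replaced by $-c_j$.

\begin{lm}
\label{lm:center}
For every $\alpha\in\Phi$, we have $z_P\alpha\ge hn_\alpha+a_\alpha$.
Equality holds if and only if $\alpha$ is a wall root of $P$.
\end{lm}

\Proof
Let $B(t):=t-\lfloor t\rfloor-\frac12$, an odd function on
$\bbR\setminus\bbZ$. For $x\in P$, Lemma \ref{lm:T} gives
$z_P=hx-\sum_j a_jB(xc_j)c_j^\vee$. Therefore
\[
z_P\alpha=h\,x\alpha-2a_\alpha B(x\alpha)
-\sum_{\beta\in\Phi_\alpha}a_\beta B(x\beta)\,\beta^\vee\alpha .
\]
Suppose that $\alpha$ is a wall root, and let $x$ tend to a generic point
$x_0$ of the corresponding facet. Then $B(x\alpha)\to-\frac12$. Since
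$x_0\alpha\in\bbZ$, the value $B(x_0\beta)$ is constant on each
$\alpha$-string, and the last sum tends to zero by \eqref{eq:vee}. Hence
$z_P\alpha=hn_\alpha+a_\alpha$.

Suppose next that $\alpha$ is not a wall root. Move a generic point of $P$
in the direction $-\alpha^\vee$ until it reaches the hyperplane
$x\alpha=n_\alpha$. It passes through alcoves $P=P_0,\ldots,P_s$, crossing
one hyperplane at a time. All of them have the same $n_\alpha$, and
$\alpha$ is a wall root of $P_s$, so $s\ge1$. At each crossing, $n_\beta$
drops by one for a root $\beta$ with $(\alpha,\beta)>0$. Thus
$z_{P_{i+1}}\alpha=z_{P_i}\alpha-a_\beta\beta^\vee\alpha<z_{P_i}\alpha$.
It follows that $z_P\alpha>z_{P_s}\alpha=hn_\alpha+a_\alpha$.
\QED

The wall roots of $P$ span $\bbR^m$, so $z_P$ is rational. By Lemma
\ref{lm:T},
\begin{equation}
\label{eq:equiv}
z_{P+v}=z_P+hv,\qquad v\in\bbZ^m .
\end{equation}
Call $k\in\bbZ_{>0}$ {\it admissible} if $kh\in\bbZ$ and $kz_P\in\bbZ^m$
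for every $P$. There are finitely many alcoves modulo $\bbZ^m$. Hence the
admissible $k$ are the positive multiples of a fixed positive integer.

Let $k$ be admissible, let $q>kh$ be an integer, and put $r:=q-kh$. Define
\[
P(q):=\{x\in\bbR^m: x\alpha\ge qn_\alpha+ka_\alpha
\text{ for all }\alpha\in\Phi\}.
\]
These sets are pairwise disjoint, since $P(q)\subset qP$. If $x=y+kz_P$,
then
\begin{equation}
\label{eq:slack}
x\alpha-qn_\alpha-ka_\alpha
=(y\alpha-rn_\alpha)+k(z_P\alpha-hn_\alpha-a_\alpha).
\end{equation}
Because $\bar P$ is cut out by its wall roots, Lemma \ref{lm:center} shows
that
\[
P(q)=r\bar P+kz_P .
\]
Moreover, for $y\in r\bar P$, the left side of \eqref{eq:slack} vanishes
precisely when $\alpha$ belongs to
\[
W(y,P):=\{\alpha:\alpha\text{ is a wall root of $P$ and }
y\alpha=rn_\alpha\}.
\]

\begin{theorem}
\label{th:shift}
For every admissible $k$ and every integer $q>kh$,
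\[
|M(\Cat^k_q)|=|M(\calA_{q-kh})|,\qquad |M(\Shi^k_q)|=(q-kh)^m .
\]
\end{theorem}

\Proof
The rule $x=y+kz_P$ matches the integer points $x$ of $\bigcup_PP(q)$ with
the pairs $(y,P)$ such that $y\in\bbZ^m\cap r\bar P$. By \eqref{eq:equiv},
$x+qv$ corresponds to $(y+rv,P+v)$ for $v\in\bbZ^m$.

An integer point reduces into $M(\Cat^k_q)$ if and only if it satisfies all
the inequalities of some $P(q)$ strictly. This means $W(y,P)=\emptyset$,
that is, $y\in rP$. Modulo $r$, these $y$ form $M(\calA_r)$.

An integer point reduces into $M(\Shi^k_q)$ if and only if it lies in some
$P(q)$ and the inequalities for the positive roots are strict. This means
that $W(y,P)$ consists of negative roots. Equivalently,
$y-\varepsilon\xi\in rP$ for small $\varepsilon>0$. Every $y\in\bbZ^m$ has
exactly one such $P$, so the count is $r^m$.
\QED

In the example \eqref{eq:example} with $a=(1,1,2,1)$, we have $h=5$, and
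the $c_j^\vee$ are $(2,-1)$, $(-1,2)$, $(1,1)$, $(1,-1)$. The alcove with
all $n_{c_j}=0$ has $z_P=(2,1)$, so every $k$ is admissible. We obtain
\[
|M(\Cat^k_q)|=
\begin{cases}
(q-5k-1)(q-5k-3)&\text{when $q-5k$ is odd},\\
(q-5k-2)^2&\text{when $q-5k$ is even}.
\end{cases}
\]
For odd $k$, the shift interchanges the two constituents. This explains the
parity assumption below.

\subsection{Characteristic polynomials of restrictions}

Let $D$ be a chamber of $\calA$, and let $P_0\subset D$ be the alcove with
$0\in\bar P_0$. Let $F\ne\{0\}$ be a face of $\bar D$ and let $X$ be its
linear span. Put $X^k:=X+kz_{P_0}$.

\begin{prop}
\label{prop:restriction}
Let $k$ be admissible.
\begin{itemize}
\item[\rm (i)] $X^k$ is a flat of $\Cat^k$. If $kh$ is even, then
$\chi((\Cat^k)^{X^k},t)=\chi(\calA^X,t-kh)$.
\item[\rm (ii)] If $\xi\in D$, then $X^k$ is a flat of $\Shi^k$, and
$\chi((\Shi^k)^{X^k},t)=(t-kh)^{\dim X}$.
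\end{itemize}
\end{prop}

\Proof
Let $\Phi_X$ be the set of roots vanishing on $X$. Let $D_X$ be the chamber
of the arrangement defined by $\Phi_X$ that contains $D$, and let $\Pi$ be
its set of wall roots. Near a point in the relative interior of $F$ close
to $0$, the sets $P_0$ and $D_X$ coincide. So, among the roots of $\Phi_X$
that are positive on $D$, the wall roots of $P_0$ are exactly those in
$\Pi$. By Lemma \ref{lm:center},
\[
X^k=\{x: x\alpha=ka_\alpha\text{ for all }\alpha\in\Pi\},
\]
and each other $\alpha\in\Phi_X$ that is positive on $D$ takes a constant
value greater than $ka_\alpha$ on $X^k$. In particular, $X^k$ is a flat in
both cases.

Put $L:=X\cap\bbZ^m$. Let $N(q)$ be the number of points of
$(X^k\cap\bbZ^m)/qL$ that avoid, modulo $q$, all hyperplanes of the
deformation with $c_j\notin\Phi_X$. By (A), for large primes $q$ this is
the value at $q$ of the polynomial we want.

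Let $q$ be large. An integer point $x$ counted by $N(q)$ lies in a unique
$P(q)$. Among the inequalities indexed by $\Phi_X$, exactly those indexed
by $\Pi$ are equalities at $x$. By \eqref{eq:slack}, the rule $x=y+kz_P$
therefore matches these points with the pairs $(y,P)$ such that
$y\in L\cap r\bar P$,
\[
W(y,P)\cap\Phi_X=\Pi,
\]
and $W(y,P)\setminus\Phi_X$ is empty in case (i), or consists of negative
roots in case (ii). We count such $P$ for each $y\in L$ modulo $rL$. Near
$y$, the set $rP$ coincides with $y+K$, where
$K:=\{v:v\alpha>0\text{ for all }\alpha\in W(y,P)\}$. The cone $K$ is a
chamber of the arrangement defined by $\{\alpha:y\alpha\in r\bbZ\}$, and
this set contains $\Phi_X$.

In case (i), we need $K=D_X$. Since $D_X+X=D_X$, this is possible if and
only if $y\alpha\notin r\bbZ$ for all $\alpha\notin\Phi_X$, and then $P$ is
unique. Hence $N(q)=|M((\calA^X)_r)|$, where $\calA^X$ is defined by the
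nonzero restrictions of the $c_j$ to $L$. Let $\rho$ be a period of this
quasi-polynomial. As $kh$ is even, the Chinese remainder theorem and
Dirichlet's theorem give infinitely many primes $q$ with
$\gcd(q-kh,\rho)=1$. Now (i) follows from (B).

In case (ii), take $f$ in the relative interior of $F$, and put
$\zeta:=\varepsilon\xi-f$ with $\varepsilon>0$ small. The roots that are
positive on $\zeta$ are the positive roots in $\Phi_X$ and the negative
roots outside $\Phi_X$. So our conditions force $\zeta\in K$, which
determines $P$. Conversely, suppose that $\zeta\in K$. Then
$W(y,P)\setminus\Phi_X$ consists of negative roots. Also $K\subseteq D_X$,
and the two cones coincide near $-f$. Hence $W(y,P)\cap\Phi_X=\Pi$.
We conclude that $N(q)=r^{\dim X}$.
\QED

\subsection{Freeness of the cones}

Following Cuntz \cite{cun}, we call $(\calA,\Phi)$ {\it crystallographic}
if the wall roots of each chamber form a basis of $\bbR^m$ in which all
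roots have integer coordinates. Barakat and Cuntz \cite{bc} proved that
every crystallographic arrangement is inductively free. Their proof relies
on a computer-assisted classification \cite{ch}. We need it only for part
(ii) of Theorem \ref{th:free}.

\begin{lm}
\label{lm:cryst}
The pair $(\calA,\Phi)$ is crystallographic.
\end{lm}

\Proof
Let $D$ be a chamber and $\Phi_D$ the set of roots that are positive on
$D$. The set $\Pi$ of wall roots of $D$ generates the extreme rays of the
cone spanned by $\Phi_D$. Suppose that $\alpha\in\Pi$,
$\beta\in\Phi_D\setminus\{\alpha\}$ and $(\alpha,\beta)>0$. By
\eqref{eq:vee}, $\beta-t\alpha$ is a root for some integer $t\ge1$. Like
$\beta$, it is positive at a generic point of the facet $x\alpha=0$ of
$\bar D$. Hence $\beta-t\alpha\in\Phi_D$, and so $\beta\notin\Pi$.

Thus distinct elements of $\Pi$ have non-positive inner product. Since they
lie in an open half-space, they are linearly independent, and they form a
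basis. Each $\beta\in\Phi_D\setminus\Pi$ has $(\alpha,\beta)>0$ for some
$\alpha\in\Pi$. Passing from $\beta$ to $\beta-t\alpha$ lowers the value at
a fixed point of $D$. By induction, $\beta$ is an integral combination of
$\Pi$.
\QED

\begin{theorem}
\label{th:free}
Let $k$ be admissible.
\begin{itemize}
\item[\rm (i)] $c\,\Shi^k$ is free with exponents $(1,kh,\ldots,kh)$.
\item[\rm (ii)] $\calA$ is free, say with exponents $(e_1,\ldots,e_m)$. If
$kh$ is even, then $c\,\Cat^k$ is free with exponents
$(1,kh+e_1,\ldots,kh+e_m)$.
\end{itemize}
\end{theorem}

\Proof
For (i), let $X_0\supset\cdots\supset X_{m-1}$ be the spans of a flag of
faces of the chamber containing $\xi$.

For (ii), $\calA$ is inductively free by Lemma \ref{lm:cryst} and
\cite{bc}. Let $X_0\supset\cdots\supset X_{m-1}$ be a divisional flag. This
flag is also spanned by faces of one chamber. Indeed, start at a nonzero
point of $X_{m-1}$ and make successively smaller generic moves inside
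$X_{m-2},\ldots,X_0$.

In either case, Proposition \ref{prop:restriction} shows that the
characteristic polynomial of the restriction to $X_{i+1}^k$ divides that of
the restriction to $X_i^k$. The cone of the restriction to the line
$X^k_{m-1}$ is two-dimensional, hence free. Applying (D) repeatedly gives
freeness, and (C) gives the exponents.
\QED

\begin{rem}
For an irreducible root system written in the basis of simple roots, with
$a=(1,\ldots,1)$, every $k$ is admissible. So part {\rm (i)} includes
Yoshinaga's theorem on Shi arrangements.
\end{rem}

\section{Second coefficient of the characteristic polynomial}
\label{sec:second}

Now let $(C,a)$ be arbitrary. We write
$\chi(\calB,t)=t^m-b_1t^{m-1}+b_2t^{m-2}-\cdots$. Then $b_1=|\calB|$, and
$b_2$ is the sum, over the flats of codimension two, of the number of
hyperplanes containing the flat minus one. We determine the growth of $b_2$
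in $k$ and bound it from below. Put $s_+:=\max\{s,0\}$.

\subsection{Via strips in the plane}

\begin{lm}
\label{lm:strips}
Let $u_1,\ldots,u_s$, $s\ge2$, be pairwise non-proportional unit vectors in
the Euclidean plane. Let $\theta_{ij}$ be the angle between $u_i$ and
$u_j$, and let $v_i$ be a unit vector orthogonal to $u_i$. Consider strips
$S_i=\{x:|x\cdot u_i|\le w_i\}$ with $w_i>0$, and let $N(x)$ be the number
of strips containing $x$. Then
\[
\int(N-1)_+\ \ge\ \sum_{i<j}\area(S_i\cap S_j)\sin^2\theta_{ij}.
\]
If equality holds, then
$\sum_{i\ne j}\sgn(v_j\cdot u_i)\,w_i\,u_i\cdot u_j=0$ for every $j$.
\end{lm}

\Proof
The right side equals $4\sum_{i<j}w_iw_j|\sin\theta_{ij}|$. This is the
area of the zonotope $Z:=\sum_i[-w_i,w_i]u_i$.

For $\sigma\in\{\pm1\}^s$, put $z_\sigma:=\sum_i\sigma_iw_iu_i$ and
$f_y(\sigma):=|y+z_\sigma|^2$. Changing the sign of $\sigma_i$ lowers $f_y$
by $4w_i(\sigma_iu_i\cdot(y+z_\sigma)-w_i)$. So, as in Bang's lemma, if
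$\sigma$ is a local maximum of $f_y$ on the graph of the cube, then
\[
y+z_\sigma\in U_\sigma:=\{x:\sigma_i\,x\cdot u_i\ge w_i\text{ for all }i\}.
\]
The $U_\sigma$ are pairwise disjoint and miss the interiors of the strips.
Let $\nu(y)\ge1$ be the number of local maxima of $f_y$. Let $B_R$ be the
disc of radius $R$ about $0$, and put $K:=B_R+Z$. For large $R$, we get
\[
\int_{B_R}\nu\ \le\ \area\Bigl(K\setminus\bigcup_iS_i\Bigr)
=\area K-\sum_i\area(K\cap S_i)+\int(N-1)_+ .
\]
Steiner's formula gives $\area K=\pi R^2+4R\sum_iw_i+\area Z$. Put
$l_i:=\max_{z\in Z}z\cdot v_i=\sum_jw_j|\sin\theta_{ij}|$. Each line
contained in $S_i$ meets $K$ in a segment of length $2(R+l_i)+O(1/R)$.
Hence $\area(K\cap S_i)=4w_i(R+l_i)+O(1/R)$. Since
$\sum_i4w_il_i=2\area Z$, letting $R\to\infty$ yields
\[
0\le\int(\nu-1)\le\int(N-1)_+-\area Z .
\]

Suppose that equality holds in the lemma. Then $\nu=1$ almost everywhere.
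The sign vectors of the vertices of $Z$ form an induced cycle of length
$2s$ in the cube. The set $\Sigma$ of global maxima of $f_0$ lies in this
cycle and satisfies $\Sigma=-\Sigma$. If $\Sigma$ is not the whole cycle,
it is therefore disconnected. For $y$ near $0$, each of its components then
contains a local maximum of $f_y$, and $\nu(y)\ge2$. This is a
contradiction, so all vertices of $Z$ have the same length.

Finally, put $z:=\sum_{i\ne j}\sgn(v_j\cdot u_i)w_iu_i$. Both $z+w_ju_j$
and $z-w_ju_j$ are vertices of $Z$, so $z\cdot u_j=0$.
\QED

By a {\it plane} we mean a maximal set $Y\subseteq\{1,\ldots,n\}$ with
$\rank C_Y=2$. Put $\Phi_Y:=\{\pm c_j:j\in Y\}$. Let $\Lambda$ be the
lattice generated by $\Phi_Y$. Let $\Lambda^*$ be its dual lattice, and
normalize area on $E:=\Lambda^*\otimes\bbR$ so that $\Lambda^*$ has
covolume one. For $p\in E/\Lambda^*$, put
$Y_p:=\{j\in Y:pc_j\in\bbZ\}$. Only finitely many $p$ have $|Y_p|\ge2$.
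Let $N_p(x)$ be the number of $j\in Y_p$ such that $x$ lies in the strip
$S_j:=\{x\in E:|xc_j|\le a_j\}$.

The flats of $\Cat^k$ of codimension two whose normal space is spanned by
$\Phi_Y$ contribute
\[
\sum_p\ \sum_{x\in p+\Lambda^*}(N_p(x/k)-1)_+
\]
to $b_2$. For $\Shi^k$, the contribution differs from this by $O(k)$.
The inner sums are Riemann sums, so for both deformations
\begin{equation}
\label{eq:omega}
\lim_{k\to\infty}\frac{b_2}{k^2}=\omega:=\sum_Y\omega_Y,\qquad
\omega_Y:=\sum_p\int_E(N_p-1)_+ .
\end{equation}

\begin{prop}
\label{prop:plane}
Take any inner product on the span of $\Phi_Y$, and let $\theta_{ij}$ be
the angle between $c_i$ and $c_j$. Then
\begin{equation}
\label{eq:plane}
\omega_Y\ge4\sum_{i,j\in Y,\ i<j}a_ia_j\sin^2\theta_{ij}.
\end{equation}
If equality holds, then $\Phi_Y$ satisfies \eqref{eq:vee} for this inner
product.
\end{prop}

\Proof
Identify $E$ with the span of $\Phi_Y$ by the inner product. For each $p$
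with $|Y_p|\ge2$, apply Lemma \ref{lm:strips} with $u_j=c_j/|c_j|$ and
$w_j=a_j/|c_j|$, $j\in Y_p$. The lemma is unaffected by the normalization
of area. If $c_i$ and $c_j$ generate a sublattice of index $d$ in
$\Lambda$, then $\area(S_i\cap S_j)=4a_ia_j/d$, and $i,j\in Y_p$ for
exactly $d$ points $p$. Summing over $p$ gives \eqref{eq:plane}.

Suppose that equality holds. Fix $\alpha\in\Phi_Y$ and a nonzero
$\eta\in E$ with $\eta\alpha=0$. Below, $\beta$ and $\gamma$ range over the
roots of $\Phi_Y$ that are positive on $\eta$. Let $G_\beta$ be the finite
group of all $p$ with $p\alpha,p\beta\in\bbZ$. It depends only on the
$\alpha$-string through $\beta$. The equality case of Lemma
\ref{lm:strips} says that
\[
\sum_{\beta:\ p\in G_\beta}a_\beta\,\beta^\vee\alpha=0
\qquad\text{for every }p .
\]
Multiply by $\exp(2\pi\sqrt{-1}\,p\gamma)$ and sum over $p$. This character
is trivial on $G_\beta$ exactly when $\gamma\in\bbZ\alpha+\bbZ\beta$.
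Therefore
\[
\sum_{\beta:\ \gamma\in\bbZ\alpha+\bbZ\beta}
|G_\beta|\,a_\beta\,\beta^\vee\alpha=0 .
\]
This sum runs over the string through $\gamma$ and over entire strings on
which $\eta$ takes smaller positive values. Induction on $\eta\gamma$
proves \eqref{eq:vee} for the string through $\gamma$. The remaining
strings are the negatives of these.
\QED

For an inner product on $\bbR^m$, we have
$\tr T^2=4\sum_{i,j}a_ia_j\cos^2\theta_{ij}$. Every pair $i<j$ lies in
exactly one plane. Adding the inequalities \eqref{eq:plane}, we obtain
\begin{equation}
\label{eq:global}
\omega\ge\frac12\bigl(m^2h^2-\tr T^2\bigr).
\end{equation}

\subsection{Choice of the inner product}

The next lemma is known \cite{bar, for}; we include its short proof.

\begin{lm}
\label{lm:iso}
Let $c_1,\ldots,c_n$ be nonzero vectors spanning $\bbR^m$, $m\ge1$, some of
which may be proportional. Suppose that
$2\sum_{j\in J}a_j\le h\rank C_J$ for all $J$. Then there are inner
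products for which $\tr T^2$ is arbitrarily close to $mh^2$. If $(C,a)$ is
stable, then $T=hI_m$ for some inner product.
\end{lm}

\Proof
Put $\mu:=2a/h$. By Edmonds' description of the matroid base polytope
\cite{edm}, $\mu$ lies in the convex hull of the indicator vectors of the
bases $J$ of $C$. In the stable case, it is an interior point relative to
the hyperplane $\sum_j\mu_j=m$. For $\tau\in\bbR^n$, put
$Q(\tau):=\sum_je^{\tau_j}c_jc_j^{\sf T}$. By the Cauchy--Binet formula,
\[
g(\tau):=\log\det Q(\tau)-\sum_j\mu_j\tau_j
=\log\sum_{|J|=m}(\det C_J)^2
\exp\Bigl(\sum_{j\in J}\tau_j-\sum_j\mu_j\tau_j\Bigr).
\]
So $g$ is bounded below, and its gradient takes arbitrarily small values.
In the stable case, $g$ attains its minimum.

Use the inner product with matrix $Q(\tau)^{-1}$. Then
$\partial g/\partial\tau_j=e^{\tau_j}(c_j,c_j)-\mu_j$, and the orthogonal
projections $\pi_j:=\frac12c_jc_j^\vee$ satisfy
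$\sum_je^{\tau_j}(c_j,c_j)\pi_j=I_m$. Hence
$T=h\sum_j\mu_j\pi_j=hI_m-h\sum_j(\partial g/\partial\tau_j)\pi_j$, which
proves both assertions.
\QED

The two halves of the argument can now be combined.

\begin{theorem}
\label{th:main}
Let $(C,a)$ be stable. Then $\omega\ge\binom m2h^2$, and the following
conditions are equivalent.
\begin{itemize}
\item[\rm (a)] $(C,a)$ is a $\vee$-system.
\item[\rm (b)] For infinitely many $k$ with $kh\in\bbZ$, we have
$|M(\Cat^k_q)|=|M(\calA_{q-kh})|$ for all large $q$.
\item[\rm (c)] For infinitely many $k$, we have
$\chi(\Shi^k,t)=(t-kh)^m$.
\item[\rm (d)] For infinitely many $k$, at least one of $c\,\Cat^k$ and
$c\,\Shi^k$ is free.
\item[\rm (e)] For infinitely many $k$, at least one of $\chi(\Cat^k,t)$
and $\chi(\Shi^k,t)$ has only real roots.
\item[\rm (f)] $\omega=\binom m2h^2$.
\end{itemize}
\end{theorem}

\Proof
Choose an inner product with $T=hI_m$ by Lemma \ref{lm:iso}. Then
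\eqref{eq:global} reads $\omega\ge\binom m2h^2$. If (f) holds, then
\eqref{eq:plane} is an equality for every plane. A root $\alpha$ and an
$\alpha$-string always lie in one $\Phi_Y$, so Proposition
\ref{prop:plane} gives (a).

Theorems \ref{th:shift} and \ref{th:free} show that (a) implies (b), (c)
and (d). Clearly (c) implies (e), and (d) implies (e) by (C). A polynomial
with only real roots satisfies $b_2\le\frac{m-1}{2m}b_1^2$. Since
$b_1/k\to mh$, (e) implies (f).

Finally, assume (b). By (A) and (B), for each such $k$ we have
$\chi(\Cat^k,t)=f(t-kh)$, where $f$ is one of the finitely many
constituents of $|M(\calA_q)|$. These are monic of degree $m$. Hence
$b_2/k^2\to\binom m2h^2$, which is (f).
\QED

If these conditions fail, both characteristic polynomials have roots with
imaginary part of order $k$. Indeed, the sum of the squared deviations of
the roots from their mean is asymptotic to
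$-2k^2(\omega-\binom m2h^2)$. For example, the matrix \eqref{eq:example}
with $a=(2,1,1,1)$ is stable, with $h=5$ and $\omega=26$. The roots are
asymptotic to $(5\pm\sqrt{-1})k$.

If the conditions hold, then $(\calA,\Phi)$ is crystallographic by Lemma
\ref{lm:cryst}. For each $m\ge3$, the classification in \cite{ch} therefore
leaves only finitely many possibilities for $\Phi$ up to linear
isomorphism.

\section{Characterization of root systems}
\label{sec:root}

In this section $a=(1,\ldots,1)$, and stability is not assumed. By a root
system we mean a reduced crystallographic one, possibly reducible.

\begin{theorem}
\label{th:converse}
The following conditions are equivalent.
\begin{itemize}
\item[\rm (a)] $\Phi$ is a root system for some inner product.
\item[\rm (b)] $c\,\Cat^k$ and $c\,\Shi^k$ are free for all $k$.
\item[\rm (c)] For infinitely many $k$, at least one of $c\,\Cat^k$ and
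$c\,\Shi^k$ is free.
\end{itemize}
\end{theorem}

The implication from (a) to (b) is Yoshinaga's theorem \cite{yos04},
applied to the irreducible components. It remains to deduce (a) from (c).
We begin with rank two.

\begin{lm}
\label{lm:ranktwo}
Let $Y$ be a plane, and suppose that $\Phi_Y$ satisfies \eqref{eq:vee} with
equal weights. Then $\Phi_Y$ is a root system for the same inner product.
\end{lm}

\Proof
Let $\delta$ be a longest root and let $\beta\ne\pm\delta$. By the triangle
inequality, the $\delta$-string through $\beta$ has one element or two
consecutive elements. In the first case, $(\beta,\delta)=0$. In the second
case, we may assume that the string is $\{\beta,\beta-\delta\}$. Write
$\beta=s\delta+v$ with $(v,\delta)=0$. Then \eqref{eq:vee} becomes
\[
(1-2s)\bigl(s(1-s)|\delta|^2-|v|^2\bigr)=0 .
\]
Suppose that $s\ne\frac12$. Then the roots $\beta$ and
$\gamma:=\delta-\beta$ are orthogonal and have different lengths. The
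$\beta$-string through $\gamma$ contains $\gamma+\beta$. By \eqref{eq:vee},
it also contains $\gamma-t\beta$ for some $t\ge1$, and the maximality of
$|\delta|$ forces $t=1$. The root $\gamma-\beta$ is not orthogonal to
$\delta$, so its $\delta$-string contains $2\gamma$ or $-2\beta$. This is
impossible, since the columns are pairwise non-proportional.

Hence $s=\frac12$. We have shown that the reflection in any longest root
$\delta$ preserves $\Phi_Y$, and that $\delta^\vee\beta\in\{0,\pm1\}$ for
all roots $\beta\ne\pm\delta$.

If these values are all $0$, then $\Phi_Y$ has type $A_1\times A_1$.
Otherwise put $u:=\delta/2$, and choose a root $\beta=u+v$ with $(u,v)=0$
and $|v|$ maximal. The $\beta$-string through $\delta$ consists of $2u$,
$u-v$ and possibly $-2v$. Their terms in \eqref{eq:vee} are
\[
1,\qquad 2\,\frac{|u|^2-|v|^2}{|u|^2+|v|^2},\qquad -1 .
\]

If $-2v$ is a root, then $|u|=|v|$, and $2v$ is a longest root. All roots
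other than $\pm2u$ and $\pm2v$ are then of the form $\pm u\pm v$, so
$\Phi_Y$ has type $B_2$.

If $-2v$ is not a root, then $|v|^2=3|u|^2$. The vectors $\pm2u$ and
$\pm u\pm v$ are then longest roots and form a system of type $A_2$. Any
further root pairs to $0$ or $\pm1$ with all their coroots, so it is one of
the six short roots of the corresponding system of type $G_2$. The
reflections and $-1$ permute these six vectors transitively. Hence $\Phi_Y$
has type $A_2$ or $G_2$.
\QED

\begin{flushleft}
{\it Proof of Theorem \ref{th:converse}.}
\end{flushleft}
Assume (c). We first construct a sequence of inner products along which
\eqref{eq:global} becomes an equality in the limit.

Define subspaces $0=V_0\subset V_1\subset\cdots\subset V_l=\bbR^m$ as
follows. Among the subspaces spanned by columns and properly containing
$V_{i-1}$, choose $V_i$ so as to maximize
\[
h_i:=\frac{2\,|\{j:c_j\in V_i\setminus V_{i-1}\}|}{m_i},
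\qquad m_i:=\dim V_i/V_{i-1}.
\]
Then $h_1\ge\cdots\ge h_l$. The images in $V_i/V_{i-1}$ of the columns in
$V_i\setminus V_{i-1}$ satisfy the hypothesis of Lemma \ref{lm:iso} with
$h=h_i$. Choose inner products on these quotients by that lemma. Split the
filtration, and take the orthogonal sum with the $i$th summand multiplied
by $\lambda^i$. As $\lambda\to\infty$, columns in different layers become
orthogonal, and the angles within a layer tend to those in the quotient.
Therefore
\begin{equation}
\label{eq:inf}
\inf\tr T^2\le\sum_im_ih_i^2,
\end{equation}
where the infimum is over all inner products.

Suppose that one of the two cones is free for a given $k$. Let $x_0=0$ be
its hyperplane at infinity. The logarithmic derivations annihilating $x_0$
have a homogeneous basis $\theta_1,\ldots,\theta_m$, of degrees
$d_1\ge\cdots\ge d_m$. Let $v_1,\ldots,v_s$ be a basis of $V_i$. The matrix
$(\theta_p(xv_{p'}))$ has rank $s$. Each of its $s\times s$ minors is
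divisible by every defining form $xc_j-bx_0$ of the cone with $c_j\in V_i$,
as one sees by taking $v_1=c_j$. Comparing degrees, we find
\[
d_1+\cdots+d_s\ge k(m_1h_1+\cdots+m_ih_i),\qquad s=\dim V_i .
\]
Pass to a subsequence of the $k$ on which each $d_p/k$ tends to a limit
$\delta_p$. Then $\sum_p\delta_p=2n=\sum_im_ih_i$. The partial sums of the
$\delta_p$ form a concave sequence. So $(\delta_p)$ majorizes the sequence
in which each $h_i$ is repeated $m_i$ times, and
$\sum_p\delta_p^2\ge\sum_im_ih_i^2$. By (C) and \eqref{eq:omega},
\[
\omega=\frac12\Bigl(4n^2-\sum_p\delta_p^2\Bigr)
\le\frac12\Bigl(4n^2-\sum_im_ih_i^2\Bigr).
\]
Since $mh=2n$, this and \eqref{eq:inf} give a sequence of inner products
along which the right side of \eqref{eq:global} tends to $\omega$. Along
the same sequence, the right side of \eqref{eq:plane} tends to $\omega_Y$
for every plane $Y$.

Next we examine each plane. If $|Y|=2$, then $\omega_Y=4$, so its two
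columns become orthogonal in the limit. Let $|Y|\ge3$. Then $C_Y$ is stable
in its span, so $\omega_Y\ge|Y|^2$ by Lemma \ref{lm:iso} and
\eqref{eq:plane}. After rescaling and passing to a subsequence, the inner
products on the span of $\Phi_Y$ converge to a nonzero positive
semidefinite form. If this form were degenerate, all columns of $Y$ but at
most one would become parallel. We would get
$\omega_Y\le4(|Y|-1)<|Y|^2$. Hence the limit is an inner product for which
\eqref{eq:plane} is an equality. By Proposition \ref{prop:plane} and Lemma
\ref{lm:ranktwo}, it makes $\Phi_Y$ a root system.

Finally we assemble the planes. Join two columns if they lie in a plane
with at least three elements. Within each connected component of this
graph, the ratios of lengths converge to positive numbers. For each inner
product of the sequence, map $\bbR^m$ isometrically onto a fixed Euclidean
space, and rescale each component so that a chosen member has length one.
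Along a subsequence, each root $\alpha$ tends to a nonzero vector
$\bar\alpha$. On each $\Phi_Y$ with $|Y|\ge3$, the map
$\alpha\mapsto\bar\alpha$ is a similarity of root systems. The columns of a
two-element plane have orthogonal images. Hence the map is injective, and
its image $\bar\Phi$ is a root system of rank at most $m$.

Suppose that $\bar\gamma=\bar\alpha+\bar\beta$. We may assume that
$(\bar\gamma,\bar\alpha)>0$. Then $\gamma$ and $\alpha$ determine a plane
$Y$ with $|Y|\ge3$, and $\gamma-\alpha\in\Phi_Y$. The image of this root is
$\bar\beta$, so $\gamma=\alpha+\beta$. Every positive root of $\bar\Phi$ is
a sum of simple roots in which all partial sums are roots. Therefore the
linear map sending each simple root $\bar\alpha$ to $\alpha$ sends
$\bar\gamma$ to $\gamma$ for every $\gamma\in\Phi$. It maps a space of
dimension at most $m$ onto $\bbR^m$, so it is an isomorphism. Thus $\Phi$
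is a root system.
\QED

\end{document}
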